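# A short proof of the uniqueness criterion for second-order Markov random fields on the Cayley tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Second-order Markov random fields (M.r.f.) on independent sets extend the hardcore model by weighting each excluded node according to its number of included neighbors. For log-convex weights on the infinite Cayley tree, Goldberg proved that the Gibbs measure is unique exactly when an explicit pair of equations has a unique solution. We give a short proof of this theorem which avoids the FKG Inequality and the theory of extremal measures. Summing out one level of the tree acts on pairs of numbers by a map which reverses a partial order, and Goldberg's equations describe the two-cycles of this map. As applications, we improve his bounds on the critical activity and remove the convexity assumption from his perturbative criterion.

## 1. Introduction

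Random independent sets of sparse graphs are studied in statistical physics, in computer science, and in the analysis of communication networks. A basic question is whether the spins near a given node feel the influence of a distant boundary. We consider this question for the model introduced by Goldberg [3].

### 1.1. Gibbs measures on the Cayley tree and the uniqueness regime

Let $T_\infty$ be the $\Delta$-regular tree, $\Delta\ge2$, with a fixed root. Every other node $v$ has a parent $\bar v$ and $b=\Delta-1$ children. Write $|v|$ for the depth of $v$, and $T_n=\{v:|v|\le n\}$. Let $\Omega\subseteq\{0,1\}^{T_\infty}$ be the set of independent sets, where spin $1$ means *included*.

Fix an activity $\lambda>0$ and a strictly positive vector $\boldsymbol\theta=(\theta_0,\dots,\theta_\Delta)$. For $\omega\in\Omega$, put
$$
w_v(\omega)=\begin{cases}\lambda&\text{if }\omega_v=1,\\ \theta_k&\text{if }\omega_v=0\text{ and }v\text{ has exactly }k\text{ included neighbors.}\end{cases}
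$$
A probability measure on $\Omega$ is a *Gibbs measure* if the following holds for every finite $\Lambda\subseteq T_\infty$. Given the spins outside $\Lambda$, each completion to an independent set $\omega$ has probability proportional to $\prod_{v:\,d(v,\Lambda)\le1}w_v(\omega)$.

The pair $(\lambda,\boldsymbol\theta)$ belongs to the *uniqueness regime* if there is exactly one Gibbs measure. The vector $\boldsymbol\theta$ is *log-convex* if $\theta_k^2\le\theta_{k-1}\theta_{k+1}$ for $0<k<\Delta$.

### 1.2. The hardcore model and second-order M.r.f.

The all-ones vector $\boldsymbol\theta=\mathbf 1$ gives the hardcore model. For $\Delta\ge3$, it has a unique Gibbs measure iff $\lambda\le\lambda_\Delta=b^b/(b-1)^{b+1}$ (cf. [4, 9]).

Goldberg [3] characterized the uniqueness regime for every log-convex $\boldsymbol\theta$, and we know of no other proof of his theorem. His argument verifies the FKG lattice condition [1], and invokes its consequences for extremal Gibbs measures to reduce the problem to two alternating boundary conditions. It then proves that a certain rational function is monotone, by pairing the terms in each coefficient of its derivative. Finally, it compares the even and odd terms of a recursion with extremal solutions of the limiting equations.

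### 1.3. Our contribution

We allow different nodes to carry different boundary data. This has three effects.

- The monotonicity to be proved concerns a ratio of functions that are affine in each variable, and it follows from one application of the Cauchy–Schwarz inequality.
- The recursion covers all boundary conditions at once, so no correlation inequality is needed.
- Every solution of the equations yields a Gibbs measure from which it can be read off. This gives the converse directly.

Apart from Cauchy–Schwarz, the only outside result used is Kolmogorov's extension theorem.

The general techniques are not new. Constructing Gibbs measures from solutions of a tree recursion is the boundary law method of Spitzer and Zachary [9, 10] (cf. [2, Chapter 12]). Trapping an order-reversing recursion between its extreme iterates is standard for the hardcore model [4]. Salez [7] used this device for spanning subgraphs with log-concave local weights, and Leconte, Lelarge and Massoulié [5] used it with vector-valued messages. Our recursion is the inhomogeneous form of [3, Lemma 1], and our Cauchy–Schwarz step is the classical proof that sums of log-convex sequences are log-convex. What we add is the order in which this recursion is monotone, and the resulting proofs.

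### 1.4. Outline of paper

Section 2 states the results. Section 3 contains the entire proof of the uniqueness criterion. Sections 4 and 5 give the two applications, and Section 6 concludes. Results of [3] are numbered as in its arXiv version.

## 2. Main Results

For $\mathbf x\in[0,\infty)^b$ and $j\in\{0,1\}$, let
$$
A_j(\mathbf x)=\sum_{S\subseteq\{1,\dots,b\}}\theta_{j+|S|}\prod_{i\in S}x_i .
$$
For a scalar $x$, write $A_j(x)=A_j(x,\dots,x)=\sum_{k=0}^b\binom bk\theta_{j+k}x^k$. As in [3], set $f(x)=A_1(x)/A_0(x)$ and $g(x)=1/A_0(x)$. We also write $\alpha=\theta_1/\theta_0$ and $\beta=\theta_\Delta/\theta_{\Delta-1}$.

The main theorem is the following. It is [3, Theorem 4], with condition (iii) added for convenience.

**Theorem 1 (Uniqueness criterion).** *Let $\lambda>0$ and let $\boldsymbol\theta$ be log-convex. The system*
$$
x=\lambda\, g(y)f(x)^b,\qquad y=\lambda\, g(x)f(y)^b \tag{1}
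$$
*has a solution in $[0,\infty)^2$, and the following are equivalent.*

1. *(i) $(\lambda,\boldsymbol\theta)$ belongs to the uniqueness regime.*
2. *(ii) The system (1) has exactly one solution in $[0,\infty)^2$.*
3. *(iii) Every solution in $[0,\infty)^2$ has $x=y$.*

For the first application, let
$$
\psi=\max_{0\le k<b}(b-k)\frac{\theta_{k+1}}{\theta_k},\qquad 
\underline\lambda=\frac{\theta_0}{2\psi\beta^{b-1}\big(\beta+b(\beta-\alpha)\big)} .
$$

**Theorem 2 (Bounds on the critical activity).** *Let $\Delta\ge3$ and let $\boldsymbol\theta$ be log-convex. Uniqueness holds if $\lambda<2\underline\lambda$, and fails if $\lambda>\lambda_\Delta\theta_0\alpha^{-\Delta}$.*

The corresponding thresholds in [3, Theorem 5] are $\underline\lambda$ and $\frac3\Delta e^{3\beta/\alpha}\theta_0\alpha^{-\Delta}$. Since $\lambda_\Delta\le3e^2/\Delta$ and $\beta\ge\alpha$, Theorem 2 improves both.

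For the second application, define $\boldsymbol\pi\in\mathbb R^{\Delta+1}$ by
$$
\pi_j=\binom\Delta j(b-1)^{-j}\big(2bj^2-(5b-1)j+b-1\big),\qquad 0\le j\le\Delta .
$$

**Theorem 3 (Perturbative criterion).** *Let $\Delta\ge3$ and $\mathbf c\in\mathbb R^{\Delta+1}$. For all sufficiently small $h>0$, the pair $(\lambda_\Delta,\mathbf 1+h\mathbf c)$ belongs to the uniqueness regime if $\boldsymbol\pi\cdot\mathbf c<0$, and does not if $\boldsymbol\pi\cdot\mathbf c>0$.*

For convex $\mathbf c$, this is the statement of [3, Theorem 6].

## 3. Messages, monotonicity, and proof of Theorem 1

A *message* is a pair $m=(x,r)\in[0,\infty)\times(0,\infty)$. Suppose $n\ge1$ and each node $v$ of depth $n$ carries a message $m_v=(x_v,r_v)$. Define a probability measure on the independent sets of $T_n$ by
$$
\nu_n^{\mathbf m}(\omega)\ \propto\ \prod_{|v|<n}w_v(\omega)\prod_{|v|=n}x_v^{\omega_v}\,r_v^{\omega_{\bar v}}, \tag{2}
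$$
with $0^0=1$. The empty set has positive weight, so $\nu_n^{\mathbf m}$ is well defined and continuous in $\mathbf m$.

For messages $m_i=(x_i,r_i)$, $1\le i\le b$, let
$$
R(m_1,\dots,m_b)=\left(\frac{\lambda\, r_1\cdots r_b}{A_0(\mathbf x)},\ \frac{A_1(\mathbf x)}{A_0(\mathbf x)}\right).
$$
One *round* passes from depth $n+1$ to depth $n$, giving each node the value of $R$ on the messages of its children.

**Lemma 1.** *Let $n\ge1$.*

*(a) The marginal of $\nu_{n+1}^{\mathbf m}$ on $T_n$ is $\nu_n^{\mathbf m'}$, where $\mathbf m'$ is obtained from $\mathbf m$ by one round.*

*(b) For each $\eta\in\Omega$, the Gibbs conditional law on $T_n$, given the spins of $\eta$ outside $T_n$, has the form (2).*

*(c) A probability measure on $\Omega$ whose marginals on $T_1,T_2,\dots$ all have the form (2) is a Gibbs measure.*

*Proof.* (a) Fix the spins in $T_n$ and a node $v$ of depth $n$. Sum $w_v\prod_u x_u^{\omega_u}r_u^{\omega_v}$ over the admissible spins of the children $u$ of $v$. The result is
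$$
A_0(\mathbf x),\qquad A_1(\mathbf x),\qquad\lambda\prod_u r_u
$$
for $(\omega_{\bar v},\omega_v)=(0,0),\ (1,0),\ (0,1)$ respectively. Dividing by $A_0(\mathbf x)$ gives the factor of $v$ in $\nu_n^{\mathbf m'}$.

(b) For $|v|=n$, let $W_v$ be the product of $w_v$ and the weights of the children of $v$. Set $W_v=0$ when both $v$ and one of its children are included. With the outside spins fixed, $W_v$ depends only on $(\omega_{\bar v},\omega_v)$, and it is positive when $\omega_v=0$. Take $x_v=W_v(0,1)/W_v(0,0)$ and $r_v=W_v(1,0)/W_v(0,0)$.

(c) If $\Lambda\subseteq T_{n-2}$, the factors of (2) which involve spins in $\Lambda$ are the $w_v$ with $d(v,\Lambda)\le1$. So the conditional law on $\Lambda$, given the spins in $T_n\setminus\Lambda$, is the required one. This holds for all large $n$, and hence also given all spins outside $\Lambda$. ∎

We order messages by
$$
(x,r)\preceq(x',r')\quad\Longleftrightarrow\quad x\le x'\ \text{ and }\ r\ge r'.
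$$
Let $M=\lambda\beta^b/\theta_0$ and $B=[0,M]\times[\alpha,\beta]$.

**Lemma 2.** *Let $\boldsymbol\theta$ be log-convex. Then $R$ maps $B^b$ into $B$, and two rounds carry arbitrary messages into $B$. Moreover, $R$ reverses $\preceq$ in each argument.*

*Proof.* We have $A_0\ge\theta_0$. Also $\alpha\theta_k\le\theta_{k+1}\le\beta\theta_k$, so $\alpha\le A_1/A_0\le\beta$. Thus the second coordinate of $R$ always lies in $[\alpha,\beta]$, and the first is at most $M$ once all $r_i\le\beta$. This proves the claims about $B$.

The first coordinate of $R$ increases in each $r_i$ and decreases in each $x_i$. It remains to show that $A_1/A_0$ is non-decreasing in $x_i$. For $j=0,1,2$, put $a_j=\sum_{S\not\ni i}\theta_{j+|S|}\prod_{l\in S}x_l$. Then
$$
\frac{A_1(\mathbf x)}{A_0(\mathbf x)}=\frac{a_1+a_2x_i}{a_0+a_1x_i},
$$
whose derivative in $x_i$ has the sign of $a_0a_2-a_1^2$. Since $\theta_{k+1}\le\sqrt{\theta_k\theta_{k+2}}$, Cauchy–Schwarz gives $a_1^2\le a_0a_2$. ∎

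*Proof of Theorem 1.* Abbreviate $R(m,\dots,m)$ to $R(m)$, so that $R(x,r)=(\lambda g(x)r^b,f(x))$. Two messages $\ell,u$ satisfy $R(\ell)=u$ and $R(u)=\ell$ if and only if
$$
\ell=(x,f(y)),\qquad u=(y,f(x)),\qquad (x,y)\text{ solves (1)}. \tag{3}
$$

*Existence of a solution.* Let $\ell_0$ and $u_0$ be the least and greatest elements of $B$, and set
$$
\ell_{k+1}=R(u_k),\qquad u_{k+1}=R(\ell_k),\qquad B_k=\{m\in B:\ell_k\preceq m\preceq u_k\}.
$$
Lemma 2 and induction give $\ell_k\preceq\ell_{k+1}\preceq u_{k+1}\preceq u_k$, and show that $R$ maps $B_k^b$ into $B_{k+1}$. Hence $\ell_k$ and $u_k$ converge. By continuity, their limits $\ell_\infty,u_\infty$ are exchanged by $R$, so by (3) they come from a solution of (1).

*Each solution yields a Gibbs measure.* Given a solution $(x,y)$, place the messages $\ell$ and $u$ of (3) at odd and even depths respectively. The measures (2) are then consistent by Lemma 1(a). They extend to a measure $\mu_{x,y}$ on $\Omega$, which is Gibbs by Lemma 1(c). In particular, a Gibbs measure exists.

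*(i) implies (ii).* For a neighbor $v$ of the root, (2) with $n=1$ gives
$$
\frac{\mu_{x,y}(\text{$v$ is the only included node of }T_1)}{\mu_{x,y}(\text{no node of $T_1$ is included})}=\frac{\theta_1}{\theta_0}\,x .
$$
So if the Gibbs measure is unique, all solutions have the same first coordinate. Since $(y,x)$ is a solution whenever $(x,y)$ is, they also have the same second coordinate.

*(ii) implies (iii).* This follows from the same symmetry.

*(iii) implies (i).* By (3) and (iii), $\ell_\infty=u_\infty$, so the rectangles $B_k$ shrink to a single message $m^*$. Fix $n\ge1$, and impose any boundary condition outside $T_{n+k+2}$. By Lemma 1(a),(b) and Lemma 2, the resulting marginal on $T_n$ is $\nu_n^{\mathbf m}$ with every $m_v\in B_k$. As $k\to\infty$, these marginals converge, uniformly in the boundary condition, to the measure (2) with all messages equal to $m^*$. For every $k$, the marginal on $T_n$ of any Gibbs measure is an average of such marginals, so it equals this limit. Since $n$ was arbitrary, the Gibbs measure is unique. ∎

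## 4. The phase transition, and proof of Theorem 2

Let $H(x,y)=\lambda f(x)^bg(y)$, so that (1) reads $x=H(x,y)$, $y=H(y,x)$. By Lemma 2, $H$ is non-decreasing in $x$, decreasing in $y$, and takes values in $(0,M]$.

*Proof of Theorem 2.* We begin with the lower bound, using the derivative estimates of [3]. Comparing coefficients gives $A_0'\le\psi A_0$ and $A_1'\le\beta A_0'$. Therefore
$$
|g'|\le\frac{\psi}{\theta_0},\qquad 0\le f'=\frac{A_1'-fA_0'}{A_0}\le(\beta-\alpha)\psi .
$$
Together with $f\le\beta$ and $g\le1/\theta_0$, these give $\sup|\partial_xH|+\sup|\partial_yH|\le\lambda/(2\underline\lambda)$. Every solution of (1) thus satisfies
$$
|x-y|=|H(x,y)-H(y,x)|\le\frac{\lambda}{2\underline\lambda}\,|x-y| .
$$
If $\lambda<2\underline\lambda$, this forces $x=y$, and Theorem 1 gives uniqueness.

For the upper bound, suppose that uniqueness holds, and let $(z,z)$ be the solution of (1). We claim that
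$$
-\partial_yH(z,z)=zA_0'(z)/A_0(z)\le1. \tag{4}
$$
Otherwise, for small $\delta>0$ we have $H(z-\delta,z+\delta)<z-\delta$ and $H(z+\delta,z-\delta)>z+\delta$. Iterate $(x,y)\mapsto(H(x,y),H(y,x))$ from $(z-\delta,z+\delta)$. The first coordinate decreases and the second increases, both within $[0,M]$. The limit is a solution with $x<y$, contradicting Theorem 1.

Let $\rho_j$ be the value of $A_1/A_0$ at the vector with $j$ entries equal to $z$ and the rest $0$. Lemma 2 gives $\alpha=\rho_0\le\dots\le\rho_b=f(z)$. Put $\rho=\rho_{b-1}$. Raising the entries from $0$ to $z$ one at a time, and using the symmetry of $A_0$, we find
$$
A_0(z)=\theta_0\prod_{j<b}(1+z\rho_j)\le\theta_0(1+z\rho)^b,\qquad \frac{zA_0'(z)}{A_0(z)}=\frac{bz\rho}{1+z\rho}.
$$
So (4) says that $z\rho\le1/(b-1)$. It follows that
$$
\lambda=\frac{zA_0(z)}{f(z)^b}\le\frac{\theta_0\,z\rho\,(1+z\rho)^b}{\rho^{\Delta}}\le\lambda_\Delta\theta_0\alpha^{-\Delta}.\qquad∎
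$$

## 5. Perturbations of the hardcore model, and proof of Theorem 3

Throughout this section $\lambda=\lambda_\Delta$ and $b\ge2$. The vector $\mathbf 1+h\mathbf c$ need not be log-convex, even for convex $\mathbf c$ (take $c_k=k$). We deal with this by tilting the order.

**Lemma 3.** *The conclusions of Theorem 1 hold for every $\boldsymbol\theta$ sufficiently close to $\mathbf 1$.*

*Proof.* Assume that all $\theta_k\in[\frac12,2]$ and all $\theta_{k+1}/\theta_k\in[\frac34,\frac43]$. Put $x_+=2\lambda3^b$ and $x_-=\frac12\lambda3^{-b}(1+x_+)^{-b}$. Choose $0<\varepsilon<x_-/(1+x_-)$ so small that $x^\varepsilon\in[\frac23,\frac32]$ on $[x_-,x_+]$. Use the coordinates $(x,s)$, where $s=rx^{-\varepsilon}$. Define $\preceq$ with $s$ in place of $r$, and let $B=[x_-,x_+]\times[\frac12,2]$ in these coordinates.

An output of $R$ always has $r\in[\frac34,\frac43]$. If the inputs have $r_i\in[\frac13,3]$, the output has $x\le x_+$. If they also have $x_i\le x_+$, the output has $x\ge x_-$, and so lies in $B$. Messages in $B$ satisfy both conditions. Hence $R$ maps $B^b$ into $B$, and three rounds carry arbitrary messages into $B$.

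At $\boldsymbol\theta=\mathbf 1$, the output of $R$ is
$$
x=\lambda\prod_i\frac{s_i\,x_i^\varepsilon}{1+x_i},\qquad s=x^{-\varepsilon}.
$$
On $B^b$ we have $\partial x/\partial x_i<0<\partial x/\partial s_i$, and the derivatives of $s$ have the opposite signs. By compactness, these strict signs persist for $\boldsymbol\theta$ near $\mathbf 1$, so $R$ reverses $\preceq$ on $B^b$. The proof of Theorem 1 now applies, with $T_{n+k+3}$ in place of $T_{n+k+2}$. ∎

*Proof of Theorem 3.* We first reduce to a local condition. As in [3], which follows [6], we use the Schwarzian derivative $Sq=q'''/q'-\frac32(q''/q')^2$.

For $\boldsymbol\theta$ near $\mathbf 1$, all solutions of (1) lie in $J^2$, where $J=[0,2\lambda]$. The function $p(x)=x/f(x)^b$ is $C^3$-close to the identity on $J$, and $p(0)=0$. So $q=p^{-1}\circ(\lambda g)$ maps $J$ into $J$, and (1) becomes $x=q(y)$, $y=q(x)$.

The map $q$ is $C^3$-close to $\lambda(1+x)^{-b}$, whose Schwarzian derivative is $(1-b^2)/(2(1+x)^2)$. Hence $q'<0$ and $Sq<0$ on $J$, and $q$ has a unique fixed point $z>0$. For $Q=q\circ q$ we get
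$$
SQ=(Sq\circ q)(q')^2+Sq<0,\qquad \big((Q')^{-1/2}\big)''=-\tfrac12(Q')^{-1/2}SQ>0 .
$$

If (1) has a solution with $x<y$, then $Q$ fixes the three points $x<z<y$. So $Q'=1$ somewhere on each side of $z$, and strict convexity of $(Q')^{-1/2}$ gives $Q'(z)>1$. (This is the minimum principle of [8].) Conversely, if $Q'(z)>1$, then $Q(x)<x$ just to the left of $z$. Since $Q(0)>0$, the map $Q$ has a fixed point $x<z$, and $(x,q(x))$ is a solution with $x<q(x)$. By Lemma 3, uniqueness therefore holds iff $|q'(z)|\le1$.

Write $\kappa_j=zA_j'(z)/A_j(z)$. Since $p(z)=\lambda g(z)$, we have $|q'(z)|=\kappa_0/(1-b(\kappa_1-\kappa_0))$, with positive denominator. Thus uniqueness holds iff
$$
\sigma:=b\kappa_1-(b-1)\kappa_0\le1 .
$$

Now take $\boldsymbol\theta=\mathbf 1+h\mathbf c$. The number $t=\log z$ solves
$$
t+\Delta\log A_0(e^t)-b\log A_1(e^t)=\log\lambda. \tag{5}
$$
At $h=0$ we have $z=1/(b-1)$ and $\kappa_0=\kappa_1=\sigma=1$. Let $K$ be binomial with parameters $b$ and $1/b$. At this point, the partial derivatives in $(t,h)$ are
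$$
\partial_t\log A_j=1,\quad \partial_h\log A_j=\mathbb E\,c_{K+j},\quad \partial_t\kappa_j=\frac{b-1}b,\quad \partial_h\kappa_j=\mathbb E\,(K-1)c_{K+j}.
$$
The implicit function theorem applied to (5) gives $2t'(0)=b\,\mathbb Ec_{K+1}-\Delta\,\mathbb Ec_K$. Hence
$$
\sigma'(0)=\frac{b-1}{2b}\big(b\,\mathbb Ec_{K+1}-\Delta\,\mathbb Ec_K\big)+b\,\mathbb E(K-1)c_{K+1}-(b-1)\,\mathbb E(K-1)c_K .
$$
With $\gamma_j=\binom\Delta j(b-1)^{-j}(\frac{b-1}b)^b$, we have $\mathbb P(K=j)=\frac{\Delta-j}\Delta\gamma_j$ and $\mathbb P(K=j-1)=\frac{(b-1)j}\Delta\gamma_j$. The coefficient of $c_j$ in $\sigma'(0)$ is therefore
$$
\frac{(b-1)\gamma_j}{2b\Delta}\Big[bj\big(b-1+2b(j-2)\big)-(\Delta-j)\big(\Delta+2b(j-1)\big)\Big].
$$
The bracket equals $\Delta\big(2bj^2-(5b-1)j+b-1\big)$. We conclude that $\sigma=1+\frac12(\frac{b-1}b)^\Delta(\boldsymbol\pi\cdot\mathbf c)\,h+o(h)$, which completes the proof. ∎

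## 6. Conclusion

Goldberg's criterion follows from the fact that one round of the tree recursion reverses an order on pairs of numbers. Log-convexity is used only to supply that order and an invariant rectangle. In particular, the implication from (i) to (ii) holds for every positive $\boldsymbol\theta$.

Lemma 3 shows that log-convexity is not necessary for the converse either, and it would be interesting to know for which $\boldsymbol\theta$ the criterion remains valid. We have not addressed the question, raised in [3], of whether the phase transition in $\lambda$ is sharp for every log-convex $\boldsymbol\theta$.
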